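\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=red!40!black,citecolor=red!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\birth}{start}
\DeclareMathOperator{\death}{end}
\newcommand{\Ppart}{\textsc{$P_3$-Partition}}

\title{Partitioning Interval Graphs into Three-Vertex Paths:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Van Bevern et al.\ showed that one can decide in $O(n\log n+m)$
time whether an interval graph with $n$ vertices and $m$ edges can be
partitioned into paths on three vertices. We give a short, self-contained
proof. It rests on one structural fact: an interval graph has such a
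partition if and only if the graph obtained by taking every interval twice
can be partitioned into triangles. The latter question is answered by a
classical greedy rule. The resulting algorithm runs in $O(n+m)$ time and
finds a partition whenever there is one.
\end{abstract}

\section{Introduction}

This note concerns the following problem, restricted to interval graphs.

\begin{quote}
\Ppart\\
\emph{Input:} A graph $G=(V,E)$.\\
\emph{Question:} Is there a partition of $V$ into triples, each of which
spans a path on three vertices (a $P_3$, not necessarily induced)?
\end{quote}

\noindent The central result of van Bevern, Bredereck, Bulteau, Chen, Froese,
Niedermeier, and Woeginger~\cite[Theorem~3]{BBB} is that \Ppart{} can be
solved in $O(n\log n+m)$ time on interval graphs. Our aim is to derive this
theorem from two short exchange arguments.

\paragraph{Motivation.}
On interval graphs, the problem models splitting people with given periods of
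availability into teams of three, each with a leader who can meet the other
two~\cite{BBB}. The known algorithm is a short sweep from left to right, but
its analysis takes several pages. A better explanation of why the sweep works
is also of interest because the same question for larger teams was left open
in~\cite{BBB}.

\paragraph{Related work.}
\Ppart{} is NP-complete in general~\cite{KH} and on chordal
graphs~\cite{BBB}. The closest work, and the only earlier proof for interval
graphs that we know of, is \cite[Section~2.3]{BBB}. There, every interval
receives two \emph{tokens}, and the sweep deletes tokens from a sorted list,
three at a time. To show that no yes-instance is rejected, the authors derive
a second sequence of lists from a hypothetical solution and compare the two
sequences using a dominance order and a congruence modulo three (their
Properties~1--3 and Lemma~3). To show that no no-instance is accepted, they
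maintain a partial solution along the sweep and repair it in a case analysis
(their Lemma~4).

Partitioning into \emph{triangles} is much easier to analyze. On interval
graphs it can be done greedily in linear time, as a special case of results of
Papadimitriou and Yannakakis~\cite{PY} and of Bodlaender and Jansen~\cite{BJ};
see also Dahlhaus and Karpinski~\cite{DK} and Kloks and
Poon~\cite[Section~2]{KP}.

\paragraph{Our contributions.}
We treat the tokens of~\cite{BBB} as the vertices of a second interval
graph~$2G$ and prove that $G$ has a partition into $P_3$s if and only if $2G$
has a partition into triangles (Lemma~\ref{lem:double}). The proof repeats a
single swap of two tokens and makes no reference to the sweep. To our
knowledge, this equivalence and its proof are new. The equivalence reveals the
sweep to be the classical greedy algorithm for triangles, run on~$2G$. Neither
the comparison of lists nor the partial solutions are then needed.

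The tokens and the deletion rule are due to~\cite{BBB}. The exchange argument
for triangles (Lemma~\ref{lem:greedy}) is known, see~\cite[Lemma~3]{KP}, and we
include its proof. Our time bound is $O(n+m)$ (Theorem~\ref{thm:main}); the
logarithmic factor disappears merely because we scan adjacency lists instead
of maintaining a search tree.

\paragraph{Preliminaries.}
Graphs are finite and simple, have $n$ vertices and $m$ edges, and are given by
adjacency lists. We write $N[v]$ for the set consisting of $v$ and its
neighbors. A \emph{$P_3$-partition} is a partition as in the problem statement,
and a \emph{triangle partition} is a partition of the vertex set into cliques
of size three.

In an \emph{interval graph}, each vertex~$v$ can be represented by a closed
interval $[\birth(v),\death(v)]$ so that two distinct vertices are adjacent
exactly if their intervals intersect. Distinct vertices may have the same
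interval. We say that a vertex \emph{contains} a point if its interval does.
The only outside result we use, as does~\cite{BBB}, is that for a given
interval graph such a representation, with all start and end points in
$\{1,\dots,n\}$, can be computed in $O(n+m)$ time~\cite{BL,COS}.

\paragraph{Article outline.}
Section~\ref{sec:interval} contains the whole proof.
Section~\ref{sec:conclusion} gives two examples that mark the limits of the
method.

\section{\boldmath$P_3$-Partition on interval graphs}\label{sec:interval}

Throughout this section, $G$ is an interval graph with a fixed representation.

\paragraph{Overview of the algorithm.}
We take every interval twice and look for a triangle partition of the resulting
graph. To this end, we repeatedly delete an interval that ends first, together
with two of its neighbors that end as early as possible
(Algorithm~\ref{alg}).

\begin{definition}[Double]
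The \emph{double} $2G$ is the interval graph that has two vertices, called
\emph{tokens}, for each vertex of~$G$, both represented by the interval of that
vertex. These two tokens are \emph{twins}. The twin of a token~$x$ is denoted
by~$x'$.
\end{definition}

\begin{algorithm}[t]
\caption{Greedy triangle partition of the double}\label{alg}
\KwIn{The double $2G$ of an interval graph $G$, with its intervals.}
\KwOut{Whether $2G$ has a triangle partition.}
\ForEach{token $a$, in order of nondecreasing $\death(a)$}{
  \If{$a$ has not been deleted}{
    \lIf{$a$ has fewer than two undeleted neighbors}{\Return{\texttt{false}}}
    $b,c\gets$ two undeleted neighbors of $a$ with smallest end points\;
    record $\{a,b,c\}$ and delete $a$, $b$, and $c$\;
  }
}
\Return{\texttt{true}}\;
\end{algorithm}

\noindent The first lemma shows that it suffices to study triangles in~$2G$.

\begin{lemma}\label{lem:double}
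An interval graph $G$ has a $P_3$-partition if and only if $2G$ has a triangle
partition. Moreover, a triangle partition of~$2G$ can be turned into a
$P_3$-partition of~$G$ in $O(n)$ time.
\end{lemma}

\begin{proof}
For the ``only if'' part, replace each $P_3$, with center $c$ and leaves $u$
and~$v$, by the two triangles $\{u,u',c\}$ and $\{v,v',c'\}$.

For the ``if'' part, take a triangle partition of~$2G$. Fix for each
triangle~$T$ a point~$p(T)$ that its three tokens contain, for instance the
smallest of their end points. For a token~$w$, let $p(w)$ be the point of the
triangle that currently holds~$w$. We will move tokens between triangles, but
only to a triangle whose point they contain, so we always have a triangle
partition.

Suppose that a triangle $T=\{x,y,z\}$ holds no pair of twins. Two of the three
points $p(x'),p(y'),p(z')$ lie weakly on the same side of~$p(T)$. Hence, after
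renaming,
\[
  p(x')\le p(y')\le p(T)\qquad\text{or}\qquad p(x')\ge p(y')\ge p(T).
\]
Since twins have the same interval, $x$ contains both $p(x')$ and $p(T)$, and
therefore also~$p(y')$. For the same reason, $y'$ contains~$p(T)$. We may thus
swap $x$ and~$y'$ (see Figure~\ref{fig:swap}). Now $T$ holds the twins $y$
and~$y'$. The swap separates no twins, because neither $x$ nor $y'$ shared a
triangle with its twin. So, after one pass over the triangles, each of them
holds a pair of twins.

Now every triangle has the form $\{u,u',c\}$, and the triangle holding~$c'$ has
the form $\{v,v',c'\}$. This groups the triangles into pairs. Each pair consists
of all tokens of three vertices $u,c,v$ of~$G$, and $c$ is adjacent to both $u$
and~$v$. These triples form a $P_3$-partition of~$G$. If each token stores its
triangle, then all steps take constant time per triangle.
\end{proof}

\begin{figure}[t]
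\centering
\begin{tikzpicture}[yscale=.75,
  token/.style={circle,fill,inner sep=1.6pt}]
  \foreach \s in {0,6.2}{
    \begin{scope}[xshift=\s cm]
      \foreach \i in {1,2,3} \draw[densely dotted] (\i,-.5)--(\i,2.7);
      \node[below] at (3,-.5) {$p(T)$};
      \draw[thick,|-|] (.4,2)--(3.4,2);
      \draw[thick,|-|] (1.5,1)--(4,1);
      \draw[thick,|-|] (2.5,0)--(4.4,0);
      \node[token] at (1,2) {}; \node[above right] at (1,2) {$x'$};
      \node[token] at (3,0) {}; \node[above right] at (3,0) {$z$};
    \end{scope}}
  \node[token] at (3,2) {}; \node[above right] at (3,2) {$x$};
  \node[token] at (2,1) {}; \node[above right] at (2,1) {$y'$};
  \node[token] at (3,1) {}; \node[above right] at (3,1) {$y$};
  \draw[->,thick] (4.9,1)--(5.9,1);
  \begin{scope}[xshift=6.2cm]
    \node[token] at (2,2) {}; \node[above right] at (2,2) {$x$};
    \node[token] at (2.92,1) {}; \node[token] at (3.08,1) {};
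    \node[above right] at (3,1) {$y,y'$};
  \end{scope}
\end{tikzpicture}
\caption{The swap in the proof of Lemma~\ref{lem:double}. Each token is drawn
on its interval, at the point of its triangle. The dotted lines may coincide,
and $x'$ and $y'$ may lie in the same triangle.}
\label{fig:swap}
\end{figure}

\noindent The second lemma is the known justification of the greedy choice.

\begin{lemma}\label{lem:greedy}
Let $a$ be a vertex with smallest end point in an interval graph~$H$. Then
$N[a]$ is a clique. If $H$ has a triangle partition, then $a$ has at least two
neighbors, and for any two neighbors $b,c$ of~$a$ with smallest end points,
some triangle partition of~$H$ includes $\{a,b,c\}$.
\end{lemma}

\begin{proof}
No interval ends before $\death(a)$, so every vertex of $N[a]$ contains
$\death(a)$. Thus $N[a]$ is a clique.

Let $T\subseteq N[a]$ be the triangle holding $a$ in some triangle partition.
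It shows that $a$ has two neighbors. If $T\ne\{a,b,c\}$, then pick
$d\in T\setminus\{a,b,c\}$ and $e\in\{b,c\}\setminus T$. By the choice of $b$
and~$c$, we have $\death(e)\le\death(d)$. Every interval~$f$ that
intersects~$e$ also intersects~$d$, because
\[
  \birth(f)\le\death(e)\le\death(d)
  \qquad\text{and}\qquad
  \birth(d)\le\death(a)\le\death(f).
\]
Hence $d$ can replace $e$ in the triangle holding~$e$. In return, $e$ can
replace $d$ in~$T$, since $N[a]$ is a clique. After at most two such swaps,
$T=\{a,b,c\}$.
\end{proof}

\noindent The theorem follows by combining the two lemmas.

\begin{theorem}\label{thm:main}
On interval graphs, \Ppart{} can be solved in $O(n+m)$ time, and hence in
$O(n\log n+m)$ time. A $P_3$-partition, if one exists, can be found within the
same bound.
\end{theorem}

\begin{proof}
Compute a representation of~$G$, build~$2G$, and run Algorithm~\ref{alg},
breaking ties arbitrarily. Whenever the algorithm reaches an undeleted
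token~$a$, all earlier tokens have been deleted, so Lemma~\ref{lem:greedy}
applies to $a$ and the remaining graph. In particular, every recorded triple
is a triangle, and if the answer is \texttt{true}, then these triples
partition~$2G$. Conversely, if $2G$ has a triangle partition, then by
Lemma~\ref{lem:greedy} so does the remaining graph after every step, and the
answer is never \texttt{false}. By Lemma~\ref{lem:double}, the answer is thus
\texttt{true} exactly if $G$ has a $P_3$-partition, and in that case we obtain
one from the recorded triangles in $O(n)$ time.

As for the running time, $2G$ has $2n$ vertices and $4m+n$ edges and is built
in $O(n+m)$ time. Counting sort orders the tokens in $O(n)$ time. Tokens are
deleted by marking them, and the iteration for~$a$ needs only one scan of the
adjacency list of~$a$. The total is $O(n+m)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

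On interval graphs, partitioning into $P_3$s is partitioning into triangles
with every vertex taken twice. Two examples show that the obvious extensions of
this statement fail.

First, it fails for chordal graphs. Take a triangle on $x,y,z$ and attach
pendant vertices $u,v,w$ to $x,y,z$, respectively. Replacing each vertex by two
adjacent twins gives a graph with the triangle partition $\{u,u',x\}$,
$\{v,v',y\}$, $\{w,w',z\}$, $\{x',y',z'\}$. But a $P_3$-partition of the
original graph would have only two triples, and no $P_3$ contains two of the
three pendant vertices.

Second, it fails for larger stars. A partition into stars~$K_{1,s}$ yields a
partition into cliques of size $s+1$ once every interval is taken $s$ times.
The converse is false for $s=3$: the path $abcd$ contains no~$K_{1,3}$,
although three copies of each of its vertices can be grouped into the cliques
$aaab$, $bbcc$, and $cddd$. The question from~\cite{BBB} about the complexity
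of partitioning interval graphs into stars~$K_{1,s}$ with $s\ge3$ is therefore
not settled here.

\end{document}
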